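\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\ddb}{i\partial\bar\partial}
\newcommand{\e}{\epsilon}
\newcommand{\vr}{\varrho}
\newcommand{\vp}{\varphi}
\newcommand{\na}{\nabla}
\newcommand{\DD}{\mathsf D}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\fw}{\mathfrak w}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title[Prescribed curvature decay]{Steady Ricci solitons with prescribed polynomial curvature decay}
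\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that for every $\alpha\in(0,1)$ there is a complete gradient steady K\"ahler Ricci soliton with proper potential function whose maximal curvature on the distance sphere of radius $r$ is asymptotic to a positive multiple of $r^{-\alpha}$. Every sufficiently small $\alpha$ occurs on $\C^3$. Together with the gap theorem of Munteanu-Sung-Wang, this determines all polynomial rates of curvature decay for steady solitons with potential bounded above. In particular, the conjectured dichotomy between linear and exponential decay fails for a continuum of rates. As an application, we show that the four dimensional estimate $|Rm|\le cS$, and even $|Rm|\le CS^b$ for a given $b>0$, fails in every dimension $n\ge6$ for solitons with decaying curvature.
\end{abstract}

\maketitle

\section{Introduction}

A Riemannian manifold $(M^n,g)$ with a smooth function $f$ is a gradient steady Ricci soliton if
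\be\label{soliton}
\Ric+\na^2f=0.
\ee
These solitons move by diffeomorphisms under the Ricci flow, and they are models for its Type II singularities \cite{Ham}. In this paper all solitons are complete and not Ricci flat. They are scaled so that $S+|\na f|^2=1$, where $S$ is the scalar curvature. We write $r$ for the distance from a fixed point $p_0$ and put
$$\mathcal K(r):=\max_{\partial B_r(p_0)}|Rm|.$$

Many classification theorems for steady solitons start from a hypothesis on curvature decay, so one would like to know which rates can occur. The curvature decays like $e^{-r}$ on Hamilton's cigar. It decays like $r^{-1}$ on the Bryant soliton and on Cao's solitons \cite{Cao} on $\C^d$, $d\ge2$. Munteanu-Sung-Wang found a gap between these rates, and Chan obtained it in the following sharp form.

\begin{thm}\cite{MSW,Chan}\label{gap}
Let $(M^n,g,f)$ be a gradient steady Ricci soliton with $f$ bounded above. If $\limsup_{r\to\infty}r|Rm|<\frac15$, then $|Rm|\le Ce^{-r}$.
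\end{thm}

This led to the conjecture that whenever $|Rm|\to0$ at infinity, $|Rm|$ is comparable either to $r^{-1}$ or to $e^{-r}$; see \cite{Chan} and \cite[Conjecture 1.1]{CZ}. Assuming $|Rm|\le C/r$, Deng-Zhu \cite{DZ} proved it for nonnegative sectional curvature. Under the same bound, Chan-Zhu \cite{CZ} proved it in dimension four when $f$ is proper, and in higher dimensions when $\Ric\ge0$ outside a compact set.

Recently Deng \cite{Deng} and Fang \cite{Fang} showed that the maximum of $S$ on $\partial B_r(p_0)$ is asymptotic to $r^{-1}\log r$ on the four dimensional solitons of Lai \cite{Lai}. See also \cite{HHS}, and \cite{Xiao} for higher dimensions. These examples violate the conjecture by a logarithm. They leave open whether decaying curvature must decay almost linearly, or indeed at any definite power rate. Our main result answers both questions.

\begin{thm}\label{main}
For every $\alpha\in(0,1)$ there is a complete gradient steady K\"ahler Ricci soliton $(M,g,f)$ with $\lim_{r\to\infty}f=-\infty$ such that
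\be\label{rate}
\lim_{r\to\infty}r^{\alpha}\mathcal K(r)\ \text{ exists and lies in }(0,\infty).
\ee
Moreover, outside a compact set,
\be\label{linear}
C^{-1}r^{-1}\le S\le Cr^{-1}\quad\text{and}\quad|\Ric|\le Cr^{-1}.
\ee
\end{thm}

The dimension of $M$ in Theorem \ref{main} depends on $\alpha$. The slowest rates already occur in real dimension six.

\begin{thm}\label{C3}
There is $\alpha_0>0$ such that for every $\alpha\in(0,\alpha_0)$ the soliton in Theorem \ref{main} can be chosen on $M=\C^3$. Its products with flat tori satisfy \eqref{rate} and \eqref{linear} in every real dimension $n\ge6$.
\end{thm}

Theorems \ref{gap} and \ref{main} and the Bryant soliton give the full list of exponents.

\begin{cor}
Let $\alpha>0$. There is a gradient steady Ricci soliton with $f$ bounded above and $\mathcal K(r)$ comparable to $r^{-\alpha}$ if and only if $\alpha\le1$.
\end{cor}

In dimension four, Chan \cite{Chan} proved that $S\to0$ implies $|Rm|\le cS$. This improved an estimate $|Rm|\le CS^b$, $b<\frac12$, of Cao-Cui \cite{CC}. Taking $\alpha<b$ in Theorem \ref{C3} shows that neither estimate has an analogue in dimension six or higher.

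\begin{cor}
For every $n\ge6$ and $b>0$ there is an $n$ dimensional gradient steady Ricci soliton with $|Rm|\to0$ at infinity on which $|Rm|/S^b$ is unbounded.
\end{cor}

\begin{remark}
The choice $m=2$, $\theta=\frac12$, $l=0$ in Section 3 gives a soliton on $\C^3$ with the same vector field as Cao's soliton and with $\alpha\approx0.057$. Thus a complete steady K\"ahler Ricci soliton on $\C^3$ is not determined by its vector field.
\end{remark}

\begin{remark}
We do not know whether the rates in Theorem \ref{main} occur in dimensions four and five. We also do not know whether the scalar curvature itself can decay at such a rate.
\end{remark}

Let us describe the examples. Transversally to the orbits of $J\na f$, the level sets of $f$ approximately follow an ancient K\"ahler Ricci flow. After rescaling by $r^{-1}$, they converge to a shrinking soliton with an orbifold singularity. The singularity is smoothed by a Ricci flat ALE space of diameter about $r^{\alpha/2}$, which carries the largest curvature. The exponent $\alpha$ is determined by the vector field of the shrinking soliton, and it varies continuously with that of the steady soliton.

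The closest earlier work is that of Deruelle-Ozuch \cite{DO}, following Brendle-Kapouleas \cite{BK}. They construct ancient Ricci flows from orbifold solitons and ALE bubbles, whose scale evolves at a rate given by the curvature at the singular point. The use of $\C^3$ as a smoothing of $\C^2/\mathbb Z_m\times\C$ comes from the Calabi-Yau metrics of Li \cite{YLi}, Conlon-Rochon \cite{CR} and Sz\'ekelyhidi \cite{Sz}. The passage between solitons and flows on K\"ahler quotients is in the spirit of La Nave-Tian \cite{LT}. Steady K\"ahler Ricci solitons were obtained from the complex Monge-Amp\`ere equation by Biquard-Macbeth \cite{BM}, Conlon-Deruelle \cite{CD} and Sch\"afer \cite{Sch}. Explicit families on $\C^d$ are due to Apostolov-Cifarelli \cite{AC}.

Section 2 fixes conventions and recalls two known constructions. In Section 3 we study the limiting cross section and the exponent $\alpha$. Section 4 constructs approximate solitons, and Section 5 corrects them to exact ones. Theorems \ref{main} and \ref{C3} are proved in Section 6.

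\section{Preliminaries and notations}

To a K\"ahler form $\omega=\ddb\Phi$ in complex dimension $d$ we associate the metric $g=4\operatorname{Re}(\Phi_{j\bar k}dz^j\otimes d\bar z^k)$, so that $\Delta=\Phi^{j\bar k}\partial_j\partial_{\bar k}$. If $X$ is a real holomorphic vector field and $JX\,\Phi=0$, then $X=\na(X\Phi)$. For a holomorphic volume form $\Omega=\Theta\,dz^1\wedge\dots\wedge dz^d$ we write $\omega^d/|\Omega|^2$ for $\det(\Phi_{j\bar k})/|\Theta|^2$.

Suppose that $X=\na v$ is real holomorphic, that its time $t$ flow multiplies $|\Omega|^2$ by $e^t$, and that
\be\label{MA}
\log\frac{\omega^d}{|\Omega|^2}+v=0.
\ee
Applying $\ddb$ gives $\Ric=\na^2v$, and applying $X$ gives $\Delta v+|X|^2=1$. Hence $(M,g,-v)$ is a steady soliton with our normalization.

\begin{example}\label{GH}\cite{GH,Hit}
For $m\ge2$ and $\e\ge0$ let $Z_\e=\{xy=z^m+\e^m\}\subset\C^3$, with the volume form $dx\wedge dz/x$. The substitution
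\be\label{sub}
x=u_1^m,\qquad y=u_2^m,\qquad z=u_1u_2
\ee
identifies $Z_0$ with $\C^2/\mathbb Z_m$. Let $z_1,\dots,z_m$ be the roots of $z^m=-1$. Define real functions $h$, $\rho_j$ and $K_\e$ on $Z_\e$ by
$$\rho_j=\sqrt{h^2+4|z-\e z_j|^2},\qquad K_\e=\frac1m\sum_j\rho_j,$$
$$|x|^2=\prod_j\frac{\rho_j+h}2,\qquad|y|^2=\prod_j\frac{\rho_j-h}2.$$
Then $K_0=|u|^2$, and $K:=K_1$ is a K\"ahler potential of the Gibbons-Hawking metric on $Z:=Z_1$. This metric is smooth, complete, Ricci flat, ALE and not flat.

In the coordinates $(\log x,z)$ the determinant of $\ddb K_\e$ equals $m^{-2}$ for all $\e\ge0$. Indeed, $\partial K_\e/\partial\log|x|^2=h/m$, and the Legendre transform in this variable factors the determinant as $(m\sum\rho_j^{-1})^{-1}\cdot m^{-1}\sum\rho_j^{-1}$.

Where $x\ne0$, $K_\e$ is a smooth function of $(x,z,\e)$. Its $\e$ derivative vanishes at $\e=0$ because $\sum z_j=0$. The same holds with $y$ in place of $x$.
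\end{example}

We shall use the following case of \cite[Theorem 8.3.5]{Joyce}. If $\vr\ge1$ is a radius function on $Z$, then $\Delta_Z$ is an isomorphism from the weighted H\"older space of functions of order $\vr^{-1}$ to that of functions of order $\vr^{-3}$.

On $\C^3$ with coordinates $(u_1,u_2,w)$, let $Y_1,Y_2,Y_3$ be the real vector fields whose time $t$ flows multiply $u_1,u_2,w$ respectively by $e^{t/2}$. The next result is the weighted form of the Wang-Zhu theorem \cite{WZ} for $\PP^2$. See \cite[Section 3]{Don}, and also \cite{BB,AJL}.

\begin{thm}\label{toric}
Let $\hat\Theta$ be a smooth positive function on the triangle $\{\hat t\in\R^3_{\ge0}:\sum\hat t_j=3\}$ such that the measure $\hat\Theta\,d\hat t$ has barycenter $(1,1,1)$. Then there is a smooth torus invariant function $\hat\phi$ on $\C^3\setminus\{0\}$ with $\sum Y_j\hat\phi=3$, which induces a K\"ahler form on $\PP^2$, and for which
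$$\hat\Theta(Y_1\hat\phi,Y_2\hat\phi,Y_3\hat\phi)\,e^{\hat\phi}\,(\ddb\hat\phi)^2\wedge i\partial\hat\phi\wedge\bar\partial\hat\phi$$
is a constant multiple of the Euclidean volume form.
\end{thm}

\section{The limiting cross section}

We work with one of the following two sets of data:
\begin{itemize}
\item[(A)] $m\ge2$, \ $p=1$, \ $L=m+1$, \ $\theta_0=1/m$;
\item[(B)] $m=2$, \ $p=2$, \ $L=2$, \ $\theta_0=1/2$.
\end{itemize}
In both cases $L=1+m/p$. We also choose $\theta\in(0,1)$ and an integer $l\ge0$, and put
$$N=l(L-1),\qquad\kappa=\frac{\theta_0-\theta}L,\qquad P=\{t\in\R^2_{\ge0}:\theta t_1+(1-\theta)t_2\le L\}.$$
The function $1+\kappa(t_1-t_2)$ is positive on $P$, as one checks at the vertices. Since $(1,1)$ is an interior point of $P$, the function
$$I(\mu)=\int_Pe^{-\mu_1(t_1-1)-\mu_2(t_2-1)}\big(1+\kappa(t_1-t_2)\big)^Ndt$$
is strictly convex and proper on $\R^2$. From now on $\mu$ denotes its minimum point, and
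\be\label{alpha}
\alpha:=1-\frac{\mu_1+\mu_2}2.
\ee
This number depends continuously on $\theta$.

\begin{lma}\label{range}
Every number in $(0,1)$ is a value of \eqref{alpha}. There is $\alpha_0>0$ such that every number in $(0,\alpha_0)$ is a value of \eqref{alpha} in case (A) with $l=0$.
\end{lma}

\begin{proof}
We use the following fact. If convex functions converge on an open set to a strictly convex function with a minimum in that set, then their minimum points converge to it.

Let $\lambda_L$ minimize $\int_0^Le^{-\lambda(t-1)}dt$. Then $\lambda_2=0$, and for $L>2$,
\be\label{lambda}
0<\lambda_L<1,\qquad1-\lambda_L=\frac{L\lambda_L}{e^{L\lambda_L}-1}\ge\frac L{e^L-1}.
\ee
We record three observations.

$(i)$ Fix $\theta\neq\theta_0$ and let $l\to\infty$. Write $\mu_{1,2}=\frac\lambda2\pm(N\kappa+\sqrt N\lambda')$, $t=\frac12(t_1+t_2)$ and $t'=\sqrt N(t_1-t_2)$. On a compact subset of $(-1,\infty)$ we have $(1+a)e^{-a}\le e^{-a^2/C}$. Dominated convergence therefore gives
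$$\sqrt N\,I\longrightarrow\int_0^Le^{-\lambda(t-1)}dt\int_{\R}e^{-\kappa^2t'^2/2-\lambda't'}dt'.$$
Thus $\alpha\to1-\lambda_L/2$. This limit is $1$ in case (B) and exceeds $\frac12$ in case (A).

$(ii)$ Suppose $N\kappa=0$ and let $L\to\infty$, with any choice of $\theta$. Then $I\to e^{\mu_1+\mu_2}/(\mu_1\mu_2)$ on the positive quadrant. Hence $\mu\to(1,1)$ and $\alpha\to0$.

$(iii)$ Suppose $N\kappa=0$ and $\theta=\frac12$. By symmetry $\mu_1=\mu_2=1-\alpha$, and the density $te^{-(1-\alpha)t}$ on $[0,2L]$ has mean $2$. When $L=2$, the density $te^{-t/2}$ has mean $4(e^2-5)/(e^2-3)>2$, so $\alpha<\frac12$. When $L\ge3$, we have $\alpha<1$ and the condition on the mean reads
\be\label{sym}
\alpha=\frac{a^2/2}{e^a-1-a},\qquad a=2L(1-\alpha).
\ee

Given a number in $(0,\frac12]$, use $(ii)$ to choose $m$ in case (A) so that the value of $\alpha$ at $\theta=\theta_0$ is smaller. This value does not depend on $l$. By $(i)$, the value at some other $\theta$ exceeds $\frac12$ once $l$ is large. The intermediate value theorem now applies. Numbers in $(\frac12,1)$ are obtained in the same way from case (B), using $(iii)$ and $(i)$.

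Finally, let $l=0$ in case (A). By $(ii)$ and \eqref{sym}, the value at $\theta=\frac12$ is at most $e^{-3L/2}$ for large $L$. As $\theta\to0$,
$$I\longrightarrow\frac{e^{\mu_1}}{\mu_1}\int_0^Le^{-\mu_2(t-1)}dt\quad\text{on }\{\mu_1>0\}.$$
So $\alpha\to(1-\lambda_L)/2$, which is at least $e^{-L}$ by \eqref{lambda}. Hence all numbers in $(e^{-3L/2},e^{-L})$ occur for each large integer $L$. These intervals cover some $(0,\alpha_0)$.
\end{proof}

For the rest of the paper we fix data with $0<\alpha<1$. Put $E=Y_1+Y_2$, $\xi=Y_1-Y_2$, and
$$X=\frac{\theta Y_1+(1-\theta)Y_2+(L-1)Y_3}L,\qquad X_0=X+\kappa\xi,$$
$$W=-\mu_1Y_1-\mu_2Y_2=(\alpha-1)E+\nu\xi,\qquad\nu=\frac{\mu_2-\mu_1}2.$$
Through \eqref{sub} these become linear vector fields on $\C^4$ with coordinates $(x,y,z,w)$. Consider
$$V_\e=\{xy=z^m+\e^mw^p\}\setminus\{0\},\qquad\Omega=\frac{dx\wedge dz\wedge dw}x,\qquad V:=V_1.$$
Here $V_\e$ is smooth for $\e>0$, and $V_0=(\C^3\setminus\{0\})/\mathbb Z_m$. The fields $X$ and $\xi$ are tangent to every $V_\e$. The flow of $X$ multiplies $|\Omega|^2$ by $e^t$, and that of $\xi$ preserves it. The map
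$$\delta_\e=\exp((\log\e)E):(x,y,z,w)\mapsto(\e^{m/2}x,\e^{m/2}y,\e z,w)$$
sends $V$ to $V_\e$, and $\delta_\e^*\Omega=\e\Omega$.

The fields $JX$ and $J\xi$ generate a two dimensional torus $T$. A function is called \emph{basic} if it is invariant under $T$ and under the flow of $X$.

Let $\psi$ be a $T$-invariant function on $V_\e$ with $X\psi$ constant. In holomorphic coordinates $(\zeta_0,\zeta_1,\zeta_2)$ with $X=\operatorname{Re}\partial_{\zeta_0}$ and $\Omega=\Theta\,d\zeta$, set
$$\DD\psi=\det(\psi_{j\bar k})_{1\le j,k\le2}\big/|\Theta|^2.$$
We call $\psi$ \emph{transversally positive} if this $2\times2$ matrix is positive. Neither notion depends on the coordinates. If $X\psi=1$, then $\DD\psi$ is a fixed multiple of $(\ddb\psi)^2\wedge i\partial\psi\wedge\bar\partial\psi/|\Omega|^2$.

\begin{lma}\label{shrinker}
There is a smooth, torus invariant, transversally positive function $\phi$ on $\C^3\setminus\{0\}$ such that $X\phi=1$, $(Y_1\phi,Y_2\phi)\in P$, $\phi(u,1)=|u|^2+O(|u|^4)$, and for some constant $c_0$,
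\be\label{shr}
\log\DD\phi+N\log(1+\kappa\xi\phi)+\phi+W\phi+c_0=0.
\ee
Moreover $R_\phi:=N+2\alpha-W\phi-W^2\phi$ is positive.
\end{lma}

\begin{proof}
We use the change of Reeb field described in \cite{AJL,CLi}. Write $X=\sum a_jY_j$, so that $\sum a_j=1$, and identify $P$ with $\{t\in\R^3_{\ge0}:\sum a_jt_j=1\}$. Since $\mu$ is a critical point of $I$, the weight
$$\Theta_P(t)=e^{-\mu_1t_1-\mu_2t_2}\big(1+\kappa(t_1-t_2)\big)^N$$
has barycenter $(1,1,1)$. Put $\lambda=\sum a_j\hat t_j$ and $\hat\Theta(\hat t)=\lambda^{-4}\Theta_P(\hat t/\lambda)$. The map $t=\hat t/\lambda$ has Jacobian proportional to $\lambda^{-3}$. Hence $\int(\hat t_j-\lambda)\hat\Theta\,d\hat t=0$ for each $j$. Summing over $j$ gives $\int(1-\lambda)\hat\Theta\,d\hat t=0$, so $\hat\Theta$ has barycenter $(1,1,1)$.

Let $\hat\phi$ be given by Theorem \ref{toric}. Define $\phi$ by $X\phi=1$ and $\{\phi=0\}=\{\hat\phi=0\}$. On this hypersurface $d\phi=\lambda^{-1}d\hat\phi$, where $\lambda=X\hat\phi>0$. Therefore $Y_j\phi=\lambda^{-1}Y_j\hat\phi$ there, and the Levi forms differ by the factor $\lambda^{-1}$. It follows that
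$$(\ddb\phi)^2\wedge i\partial\phi\wedge\bar\partial\phi=\lambda^{-4}(\ddb\hat\phi)^2\wedge i\partial\hat\phi\wedge\bar\partial\hat\phi.$$
This proves \eqref{shr} on $\{\phi=0\}$, and hence everywhere, because its left side is invariant under $X$. Rescaling $u_1,u_2$ and adding a constant to $\phi$ only changes $c_0$. It gives the stated expansion at $u=0$.

The linearization of \eqref{shr} on basic functions is $\cA+1$, where
$$\cA=\phi^{j\bar k}\partial_j\partial_{\bar k}+W+\frac{N\kappa}{1+\kappa\xi\phi}\,\xi.$$
On such functions $\cA$ agrees with the weighted Laplacian of the Sasaki sphere $\Sigma=\{\phi=0\}$, with weight $e^{W\phi}(1+\kappa\xi\phi)^N$. Fix a function $c(s)$ with
\be\label{c}
c'(s)=c_0-(N+2\alpha)\log s.
\ee
By \eqref{shr}, the family $\psi=c(s)+s\,\phi\circ\exp((\log s)W)$ solves
$$\log\DD\psi+N\log X_0\psi+\psi_s=0,$$
and $\psi_{ss}=-s^{-1}R_\phi\circ\exp((\log s)W)$. The first two terms of the equation are concave in $\psi$. Differentiating twice at $s=1$ therefore gives $\cA R_\phi\le R_\phi$. Since $R_\phi=N+2\alpha>0$ at $u=0$, the strong maximum principle gives $R_\phi>0$.
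\end{proof}

Let $\Gamma$ be the circle $\Sigma\cap\{u=0\}$. Fix a smooth basic function $\sigma$ which equals $|u|^2$ on $\{w=1,\,|u|\le1\}$ and exceeds $1$ off the orbits of this set. It is comparable to the squared distance from $\Gamma$. For a family $U(s,\cdot)$ of basic functions, $s\ge s_0$, we write $U=O(\fw)$ if
\be\label{symbol}
\big|\sigma^{k/2}\na^k(s\partial_s)^iU\big|\le C_{ik}\,\fw\quad\text{on }\Sigma\setminus\Gamma,\text{ for all }i,k\ge0.
\ee

\begin{lma}\label{outer}
Let $\beta>0$ be such that $1-\beta$ is not an eigenvalue of $-\cA$. Let $H=O(s^{-\beta})$ be a smooth family of basic functions on $\Sigma$. Then $(\cA+1+s\partial_s)U=H$ has a basic solution of the form
$$U=a(s)+U',\qquad a=O(s^{-\beta}),\qquad U'=O(s^{-\beta}\sigma^{9/10}).$$
\end{lma}

\begin{proof}
Expand in basic eigenfunctions of $-\cA$, with eigenvalues $\lambda_k$. The equation becomes $s\partial_sU_k=(\lambda_k-1)U_k+H_k$. Integrate it from $s=\infty$ if $\lambda_k>1-\beta$, and from $s_0$ for the finitely many remaining $k$. This gives
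$$\|(s\partial_s)^iU\|_{L^2}\le C_is^{-\beta}\quad\text{for all }i.$$
The functions $U^{(i)}=(s\partial_s)^iU$ satisfy
\be\label{boot}
\cA U^{(i)}=(s\partial_s)^iH-U^{(i)}-U^{(i+1)}.
\ee
We apply the $L^q$ estimates repeatedly, to all $i$ at once, and obtain $\|U^{(i)}\|_{C^{1,4/5}}\le C_is^{-\beta}$.

By $T$-invariance, $U$ equals a constant $a(s)$ on $\Gamma$ and $dU$ vanishes there. Hence $|(s\partial_s)^i(U-a)|\le C_is^{-\beta}\sigma^{9/10}$. The remaining bounds follow by induction on $k$ from the interior estimates for \eqref{boot} on balls of radius comparable to $\sqrt\sigma$.
\end{proof}

\section{Construction of approximate solitons}

In this section $s\ge s_0$, where $s_0$ is large and will be increased finitely many times. We put
$$\e=s^{\alpha-1},\qquad\cD=s\partial_s+\nu\xi.$$
Note that $s^{-1}\le\e\to0$. For a $T$-invariant, transversally positive family $\chi(s,\cdot)$ on $V$ with $X\chi=1$, define the basic functions
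$$R(\chi)=N+2\alpha-\cD\chi-\cD^2\chi,$$
\begin{align}
\cE(\chi)={}&\log(\e^{-2}\DD\chi)+N\log(1+s^{-1}+\kappa\xi\chi)+\chi+\cD\chi+c_0\label{E}\\
&-\log\big(1+s^{-1}R(\chi)\big).\notag
\end{align}
We shall see in Proposition \ref{background} that $\cE(\chi)=0$ is the soliton equation \eqref{MA} after a Legendre transform. We first solve it approximately, working in two charts.

The \emph{inner chart} is the slice $V\cap\{w=1\}=Z$. It meets every orbit of $T$ and $X$ in $\{w\ne0\}$. The stabilizer of $w$ in $T$ preserves $K$, and basic functions on $\{w\neq0\}$ correspond to functions on $Z$ invariant under this stabilizer. The potentials $K$ and $|u|^2$ have the same determinant. Evaluating \eqref{shr} at $u=0$, $w=1$ therefore shows that
\be\label{Kexact}
\log\big(\e^{-2}\DD(\e K)\big)+c_0=0\quad\text{on }Z.
\ee

For the \emph{outer chart}, choose a real vector field $\mathcal V$ on $\C^4\setminus\{x=y=z=0\}$, invariant under $T$ and $X$, such that
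$$\mathcal Vw=0,\qquad\mathcal V(xy-z^m)=w^p.$$
We require also that $(\delta_\lambda)_*\mathcal V=\lambda^m\mathcal V$ on a large invariant neighborhood of the $w$-axis, containing $\{\sigma\le1\}$. Such a field exists by averaging and a partition of unity, since the two equations are affine and $d(xy-z^m)\ne0$.

The time $\e^m$ flow $\Pi_\e$ of $\mathcal V$ identifies $V_0\cap\{\sigma\ge C\e\}$ with $V_\e$ minus a corresponding neighborhood of the axis. Measured at the scale $\sqrt\sigma$, it differs from the identity by $O((\e/\sigma)^m)$. The outer chart is $G_s=\delta_\e^{-1}\circ\Pi_\e$.

On $\{w=1,\sigma\le1\}$, homogeneity gives $G_s=\Pi\circ\delta_\e^{-1}$ for a fixed identification $\Pi$ of the ends of $Z_0$ and $Z$. By Example \ref{GH}, $K_\e\circ\Pi_\e=|u|^2+O(\e^2)$ smoothly on $\{\frac12\le|u|\le1\}$. Rescaling gives
\be\label{ALE}
K\circ\Pi=|u|^2+O(|u|^{-2}),
\ee
with the corresponding bounds for all derivatives.

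Let $\vr\ge1$ be a smooth invariant function on $Z$ that equals $|u|\circ\Pi^{-1}$ outside a compact set. We transport $\sigma$ and $\phi$ to $V$ by $G_s$. Near infinity in $Z$ we have $\sigma=\e\vr^2$ as long as $\sigma\le1$, and we use this identity to define both $\sigma$ and $\vr$ on all of $V$. For a large fixed $\vr_0$, the \emph{inner region} $\{\sigma\le1\}$ and the \emph{outer region} $\{\vr\ge\vr_0\}$ cover $V$.

We write $U=O(\fw)$ if $U\circ G_s$ satisfies \eqref{symbol} on the outer region and
$$\big|\vr^k\na_Z^k(s\partial_s)^iU\big|\le C_{ik}\,\fw$$
on the inner region. The two conditions agree on the overlap, where the two meanings of $s\partial_s$ differ by a multiple of $E$. The operators $\xi$ and $\cD$ preserve these classes. Since $m\ge2$, the estimate for $\Pi_\e$ has the following consequence.

\begin{itemize}
\item[$(*)$] In the outer chart, the complex structure of $V$, the volume form $\e^2|\Omega|^2$, and the operators $\xi$ and $\cD$ agree with the complex structure of $V_0$, $|\Omega|^2$, $\xi$ and $s\partial_s+W$, up to errors $O(\vr^{-4})$ at the scale $\sqrt\sigma$.
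\end{itemize}

Let $\eta_1=\eta_1(\vr)$ be a cut off function that vanishes for $\vr\le\vr_0$ and equals $1$ for $\vr\ge2\vr_0$. Let $\eta_2=\eta_2(\sigma)$ equal $1$ for $\sigma\le\frac12$ and vanish for $\sigma\ge\frac34$. On $Z\cap\{\sigma\le1\}$ put
$$\chi_0=\eta_1\phi+\eta_2\,\e(K-\eta_1\vr^2).$$
Extend this by $T$-invariance and $X\chi_0=1$, and put $\chi_0=\phi$ off the inner region. We call $\chi$ \emph{admissible} if $\chi-\chi_0$ is basic and
$$\chi=\chi_0+a(s)+O(\e^{2/5}\sigma),\qquad a=O(\e^{1/2}).$$
By \eqref{ALE} and Lemma \ref{shrinker}, an admissible $\chi$ satisfies
\begin{align}
\chi&=a+\e K+O\big((\sigma+\e^{2/5})\sigma\big)&&\text{on }Z\cap\{\sigma\le1\},\label{in}\\
\chi&=a+\phi+O\big((\vr^{-4}+\e^{2/5})\sigma\big)&&\text{on the outer region}.\label{out}
\end{align}
Use \eqref{out} where $\vr$ is large and \eqref{in} where $\vr$ is bounded. For large $s$, it follows that $\chi$ is uniformly transversally positive and that $1+\kappa\xi\chi\ge C^{-1}$. Since $R_\phi>0$, it also follows that
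\be\label{Rbound}
C^{-1}\le R(\chi)\le C.
\ee

\begin{prop}\label{approx}
There is an admissible $\chi$ with $\cE(\chi)=O(s^{-4})$.
\end{prop}

\begin{proof}
By \eqref{Kexact}, $\cE(\chi_0)=O(\sigma)$ on the inner region. By \eqref{shr} and $(*)$, $\cE(\chi_0)=O(\vr^{-4}+s^{-1})$ on the outer region. Using the first bound for $\vr\le\e^{-1/6}$ and the second elsewhere, we get $\cE(\chi_0)=O(\e^{2/3})$.

Choose $\gamma_0\in[\frac12,\frac23]$ so that $1-(1-\alpha)\gamma$ is not an eigenvalue of $-\cA$ for any $\gamma\in\gamma_0+\frac3{10}\mathbb Z_{\ge0}$. Suppose $\chi$ is admissible and $\cE(\chi)=O(\e^\gamma)$ for such a $\gamma$. We shall improve $\gamma$ to $\gamma+\frac3{10}$. Finitely many repetitions then prove the proposition.

Consider a basic correction $U=a_1(s)+U'$, where $a_1=O(\e^\gamma)$, $U'=O(\fw\sigma)$, and $\fw\le C\e^{2/5}$ is a product of powers of $\e$ and $\vr$. Then $\chi+U$ is admissible. Taylor expansion of \eqref{E}, together with \eqref{in}, \eqref{out} and $(*)$, gives
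\be\label{linout}
\cE(\chi+U)-\cE(\chi)=(\cA+1+s\partial_s)U+O\big((\vr^{-4}+\e^{2/5})\fw+\e^{\gamma+1}\big)
\ee
on $\{\vr\ge2\vr_0\}$. On the inner region it gives
\be\label{linin}
\cE(\chi+U)-\cE(\chi)=\e^{-1}\Delta_ZU'+a_1+sa_1'+O\big((\sigma+\e^{2/5})\fw+\e^{\gamma+1}\big).
\ee
In both formulas the quadratic terms are $O(\fw^2)$, and the last term of \eqref{E} contributes $O(s^{-1}(\e^\gamma+\fw\sigma))$. In \eqref{linin}, the terms of order at most one in $U'$ are $O(\fw\sigma)$.

\emph{Outer correction.} View $-\eta_1\cE(\chi)$ as a function on $\Sigma$ which vanishes near $\Gamma$. Lemma \ref{outer} with $\beta=(1-\alpha)\gamma$ gives a solution $a_1+U'$ of
$$(\cA+1+s\partial_s)(a_1+U')=-\eta_1\cE(\chi),$$
with $a_1=O(\e^\gamma)$ and $U'=O(\e^\gamma\sigma^{9/10})$. Put $\chi'=\chi+a_1+\eta_1U'$. Since $\sigma\ge\e$, we may take $\fw=\e^{\gamma-1/10}\le\e^{2/5}$. We use \eqref{linout} on $\{\vr\ge2\vr_0\}$ and \eqref{linin} on its complement to get
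$$\cE(\chi')=O\big(\e^{\gamma-1/10}\vr^{-4}+\e^{\gamma+3/10}\big).$$

\emph{Inner correction.} Multiply $\cE(\chi')$ by a cut off function of $\e^{1/10}\vr$ that equals $1$ on $[0,1]$ and vanishes on $[2,\infty)$, and call the result $H$. It is supported in $\{\sigma\le\frac12\}$, and
$$H=O(\e^{\gamma-1/10}\vr^{-4}),\qquad\cE(\chi')-H=O(\e^{\gamma+3/10}).$$
For each $s$, solve $\Delta_ZU''=-\e H$ on $Z$ in the space of functions of order $\vr^{-1}$. The solution is unique, hence invariant, and the solution operator commutes with $s\partial_s$. Thus
$$U''=O(\e^{\gamma+9/10}\vr^{-1})=O(\fw\sigma),\qquad\fw=\e^{\gamma-1/10}\vr^{-3}.$$
On the support of $d\eta_2$ this $\fw$ is comparable to $\e^{\gamma+7/5}$. So
$$\e^{-1}\Delta_Z(\eta_2U'')=-H+O(\e^{\gamma+7/5}).$$
Also $\sigma\fw\le\e^{\gamma+9/10}$ and $\e^{2/5}\fw\le\e^{\gamma+3/10}$. By \eqref{linin} with $a_1=0$, we conclude that $\cE(\chi'+\eta_2U'')=O(\e^{\gamma+3/10})$.
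\end{proof}

We now define the manifold. Let $B=(\PP^{L-1})^l$, which has dimension $N$, and let $\mathcal L=\mathcal O(-1,\dots,-1)$, so that $\mathcal L^L=K_B$. The field $LJX_0$ generates a circle action on $\C^4$. Its weights are $(1,m-1,1,m)$ in case (A) and $(1,1,1,1)$ in case (B). Form the associated bundle over $B$ with fibre $V$, using $\mathcal L$.

In case (A), $(x,y,z)$ identifies $V$ with $\C^3\setminus\{0\}$, and the bundle is the complement of the zero section in
$$M=\mathcal L\oplus\mathcal L^{m-1}\oplus\mathcal L.$$
In particular $M=\C^3$ when $l=0$. In case (B), $V$ is the cone over the quadric $\PP^1\times\PP^1$. We divide by $\pm1\in T$, and the quotient is the complement of the zero section in
$$M=K_{\PP^1\times\PP^1\times B}.$$
Let $d=N+3$. Local coordinates $b$ on $B$ trivialize $K_B$ by $db$. The forms $\Omega\wedge db$ patch to a nowhere vanishing holomorphic volume form $\Omega_M$ on $M$. The field $X$ extends to $M$, and its flow multiplies $|\Omega_M|^2$ by $e^t$.

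We say that a K\"ahler manifold has \emph{bounded geometry} if each point is the image of $0$ under a locally biholomorphic map from the unit ball, in which the metric is uniformly comparable to the Euclidean metric and has uniformly bounded derivatives of all orders. We call these maps charts, and measure $C^k$ norms in them.

\begin{prop}\label{background}
There are a complete K\"ahler metric $\omega$ of bounded geometry on $M$, and a proper function $v$ bounded below, such that $X=\na v$ has uniformly bounded $C^k$ norms and the following hold near infinity.
\begin{itemize}
\item[$(i)$] $C^{-1}v^{-1}\le1-|X|^2\le Cv^{-1}$ and $|\na^2v|\le Cv^{-1}$.
\item[$(ii)$] The function $F=\log(\omega^d/|\Omega_M|^2)+v$ satisfies $\|F\|_{C^k}\le C_kv^{-4}$ for all $k$.
\item[$(iii)$] With $\Lambda=\max_Z|Rm_Z|>0$, we have $\limsup v^\alpha|Rm|\le\Lambda$ at infinity. Moreover $v^\alpha|Rm|\to\Lambda$ along a continuous curve tending to infinity.
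\end{itemize}
\end{prop}

\begin{proof}
\emph{Step 1: the Legendre transform.} Take $\chi$ from Proposition \ref{approx} and $c(s)$ from \eqref{c}. For $q\in V$ put
$$\psi(s,q)=c(s)+s\,\chi\big(s,\exp(\nu(\log s)\xi)q\big).$$
Then $X\psi=s$. Up to composition with the same flow of $\xi$, we have $\psi_{ss}=-R(\chi)/s$ and
\be\label{Epsi}
\cE(\chi)=\log\DD\psi+N\log(1+X_0\psi)+\psi_s-\log(1-\psi_{ss}).
\ee
Since $\psi_{ss}<0$ and $X\psi_s=1$, the equation $v=\psi_s(v,q)$ defines a smooth function $v$ outside a bounded subset of $V$. It tends to infinity with $q$. Put $\Phi(q)=\psi(v(q),q)-v(q)^2/2$. Differentiating, and evaluating the right sides at $s=v$, we get
$$X\Phi=v,\qquad X_0\Phi=X_0\psi>0,\qquad Xv=\frac1{1-\psi_{ss}},$$
$$\ddb\Phi=\ddb\psi+(1-\psi_{ss})\,i\partial v\wedge\bar\partial v.$$
Thus $\Phi$ is strictly plurisubharmonic and tends to infinity, and
\be\label{det}
\frac{(\ddb\Phi)^3}{|\Omega|^2}=\frac{\DD\psi}{1-\psi_{ss}}.
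\ee

Let $\Phi_1=|x|^2+|y|^2+|z|^2$ in case (A), and $\Phi_1=\log|q|^2+|q|^4$ in case (B). First choose $A$ large, and then $\delta>0$ small. Then $A+\delta\Phi_1>\Phi+1$ near one level set of $v$, and $A+\delta\Phi_1<\Phi-1$ near a higher one. We replace $\Phi$ by the regularized maximum of the two functions between these levels, and by $A+\delta\Phi_1$ inside. The new $\Phi$ is $T$-invariant and strictly plurisubharmonic on $V$, and $X_0\Phi\ge0$.

\emph{Step 2: the metric on $M$.} Let $\omega_B$ be the product K\"ahler Einstein metric on $B$, written locally as $\ddb\psi_B$ with $\det(\psi_B)_{j\bar k}=e^{-\psi_B}$. The local potentials
$$\tilde\Phi(q,b)=\Phi\big(\exp(\psi_B(b)X_0)q\big)+\psi_B(b)$$
define a global form $\omega$, and a global function $X\tilde\Phi$ which we again call $v$. Near any point of $B$ we can choose $b$ so that $\psi_B=|b|^2+O(|b|^4)$. At $b=0$,
$$\omega=\ddb\Phi\oplus(1+X_0\Phi)\,\omega_B.$$
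Hence $\omega$ is K\"ahler. By the choice of $\Phi_1$, it extends as a K\"ahler form across the zero section. We have $X=\na v$, and $v$ is proper.

By \eqref{Epsi} and \eqref{det}, near infinity $F$ is $\cE(\chi)$ evaluated at $s=v$. Also $|X|^2=Xv=(1+R(\chi)/v)^{-1}$, so \eqref{Rbound} gives the first part of $(i)$. Since $v$ is proper and has bounded gradient, $\omega$ is complete.

\emph{Step 3: charts.} Fix a point where $v=s_1$ is large. After applying the automorphism $\exp(\nu(\log s_1)\xi)$, we may replace $\log s$ by $\log(s/s_1)$ in the definition of $\psi$. With $\sigma$ and $\vr$ evaluated at this point, put
$$\ell=\sqrt{s_1\sigma}=s_1^{\alpha/2}\vr,\qquad\text{so that}\quad s_1^{\alpha/2}\le\ell\le C\sqrt{s_1}.$$

We choose holomorphic coordinates $(\zeta_0,\zeta)\in\C\times\C^{N+2}$ with $X=\operatorname{Re}\partial_{\zeta_0}$. The last $N$ components of $\zeta$ are $\sqrt{s_1}\,b$, with $b$ as in Step 2. The first two are coordinates on a transversal to $X$ in $V$. If $\sigma\le1$, they come from a ball in $Z$ of radius comparable to $\vr$. Otherwise they come from a transversal of fixed size in $V_\e$, which is smoothly close to $V_0$ there. They are scaled so that $s_1\chi_{j\bar k}$ is comparable to the identity.

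The function $\tilde\Phi$ is the Legendre transform, as in Step 1, of
$$\psi\big(s,\exp(\kappa\psi_B\xi)q\big)+(s+1)\psi_B=s(\zeta_0+\bar\zeta_0)+c_1(s)+\Psi(s,\zeta).$$
We split the right side so that $\Psi(s,0)=0$. By \eqref{in} and \eqref{out}, for $|\zeta|\le\ell/C$ and $|s-s_1|\le s_1/2$ we have
\be\label{Psi}
|\partial_\zeta^k\partial_s^i\Psi|\le C_{ik}\ell^{2-k}s_1^{-i},\qquad|\partial_s^{i+2}c_1|\le C_is_1^{-i-1}.
\ee
Also $(\Psi_{j\bar k})$ is uniformly comparable to the identity. Evaluating at $s=v$, we have
$$\tilde\Phi_{0\bar0}=\frac1{1-\psi_{ss}},\qquad\tilde\Phi_{0\bar k}=\frac{\Psi_{s\bar k}}{1-\psi_{ss}},\qquad\tilde\Phi_{j\bar k}=\Psi_{j\bar k}+\frac{\Psi_{sj}\Psi_{s\bar k}}{1-\psi_{ss}}.$$
On the unit ball about our point, $v-s_1$ is bounded in every $C^k$. By \eqref{Psi}, the metric there is the sum of three terms:
\begin{itemize}
\item the product metric $\operatorname{diag}(1,\Psi_{j\bar k}(s_1,\zeta))$;
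\item a constant matrix of size at most $Cs_1^{-1/2}$;
\item a matrix of size at most $C_ks_1^{-1}$ in every $C^k$.
\end{itemize}
Since $\ell\ge1$, this gives bounded geometry, and $(ii)$ follows from Proposition \ref{approx}. The field $X$ has constant coefficients, and the $\zeta_0$ derivatives of the metric are at most $Cs_1^{-1}$. Hence $|\na^2v|=|\na X|\le Cs_1^{-1}$.

\emph{Step 4: curvature.} Let $Rm_\Psi$ be the curvature of $\ddb\Psi(s_1,\cdot)$. By Step 3,
$$\big|\,|Rm|-|Rm_\Psi|\,\big|\le C(s_1^{-1/2}\ell^{-2}+s_1^{-1})=o(s_1^{-\alpha}),$$
and $|Rm_\Psi|\le C\ell^{-2}=Cs_1^{-\alpha}\vr^{-2}$.

Suppose $\vr$ stays bounded, and write $b=\sqrt\e\,b'$. By \eqref{in}, $s_1^{-\alpha}\Psi(s_1,\cdot)$ converges smoothly to $K+|b'|^2$ up to a constant. This is the potential of $Z\times\C^N$. Thus $s_1^\alpha|Rm|\to|Rm_Z|$ uniformly on bounded subsets of the inner chart, and the upper bound in $(iii)$ follows.

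For the curve, fix a point of $B$ and a point of $Z$ where $|Rm_Z|=\Lambda$. At each level $s_1$, take the point of $\{v=s_1\}$ on the $X$-orbit which has these coordinates in the inner chart at $s=s_1$.
\end{proof}

\section{Estimates for the Monge-Amp\`ere equation}

For a $JX$-invariant function $\vp$ with $\omega_\vp=\omega+\ddb\vp>0$, put
$$\cM(\vp)=\log\frac{\omega_\vp^d}{\omega^d}+X\vp,\qquad\cP_\vp=\Delta_{\omega_\vp}+X.$$
Then $X$ is the $\omega_\vp$-gradient of $v_\vp=v+X\vp$. The next result is proved by the continuity method, along the lines of \cite{Yau,TZ,CD}. We give the proof because our asymptotic geometry is not covered by \cite{CD}.

\begin{prop}\label{solve}
Let $(M,\omega)$ be a connected, complete K\"ahler manifold of bounded geometry. Let $v\ge1$ be a proper function such that $X=\na v$ is real holomorphic with uniformly bounded $C^k$ norms. Suppose that $|X|\to1$ and $|\na^2v|\to0$ at infinity. If $F$ is $JX$-invariant and $\|F\|_{C^k}\le C_kv^{-4}$ for all $k$, then there is a $JX$-invariant $\vp$ with
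$$\omega_\vp>0,\qquad\cM(\vp)=-F,\qquad\|\vp\|_{C^k}\le C_kv^{-3}\ \text{ for all }k.$$
\end{prop}

\begin{proof}
Let $C^k_a$ be the space of $JX$-invariant functions whose $C^{k,1/2}$ norms in the charts are bounded by $Cv^{-a}$. If $\cP=a^{j\bar k}\partial_j\partial_{\bar k}+X$ has bounded coefficients, then the hypotheses on $v$ give
\be\label{barrier}
\cP v^{-3}\le-2v^{-4}
\ee
outside a compact set that depends only on the bound.

\emph{Step 1: openness.} Let $\vp\in C^4_3$ with $\omega_\vp>0$, and let $H\in C^2_4$. Solve $\cP_\vp U_i=H$ on $\{v\le i\}$ with zero boundary values. By \eqref{barrier} and the maximum principle, $|U_i|\le C(\|H\|+m_i)v^{-3}$, where $m_i$ is the maximum of $|U_i|$ on a fixed compact set.

If $m_i$ were unbounded, a subsequence of $U_i/m_i$ would converge to a nonzero solution of $\cP_\vp U=0$ tending to zero at infinity. This is impossible. With the Schauder estimates we obtain a unique $U\in C^4_3$ with $\cP_\vp U=H$.

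Give $\mathcal X=\{\vp\in C_3^4:\cP_0\vp\in C^2_4\}$ the graph norm. The terms of $\cM$ of order at least two lie in $C^2_6$, and $\cP_\vp-\cP_0$ maps $C^4_3$ to $C^2_6$. So $\cM$ is a smooth map from $\{\vp\in\mathcal X:\omega_\vp>0\}$ to $C^2_4$, with invertible differential. Hence the set of $t\in[0,1]$ for which
\be\label{path}
\cM(\vp)=-tF
\ee
has such a solution is open. It contains $0$. Solutions are smooth, and it remains to estimate them independently of $t$.

\emph{Step 2: upper bound.} By concavity of $\log\det$, we have $\cP_0\vp\ge-tF\ge-Cv^{-4}$. Compare $\vp$ with the solution of $\cP_0U=-Cv^{-4}$ from Step 1. The maximum principle gives $\vp\le Cv^{-3}$.

\emph{Step 3: lower bound.} Let $A=1+\sup v^4|F|$. Let $\underline\vp$ be a function of $v$ that vanishes for $v\le v_0-1$ and equals $-Av^{-3}$ for $v\ge v_0$. By \eqref{barrier}, we can fix $v_0$ and $\underline\vp$ so that $\omega_{\underline\vp}\ge\omega/2$ on $M$ and
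\be\label{subsol}
\cM(\underline\vp)\ge|F|+v^{-4}\quad\text{on }\{v\ge v_0\}.
\ee
Put $U=\vp-\underline\vp$. It tends to zero at infinity, and we may assume $\min U<-1$. At a minimum point $\cM(\vp)\ge\cM(\underline\vp)$, so this point lies in $\{v<v_0\}$.

We first find a point of a fixed compact set where $U\ge-1$. Let $-a\in(-1,0)$ be a regular value of $U$. The set $\mathcal U=\{U<-a\}$ is relatively compact. Along $\vp_\tau=\underline\vp+\tau U$, with $v_\tau=v_{\vp_\tau}$, we have
$$\frac{d}{d\tau}\big(e^{v_\tau}\omega_{\vp_\tau}^d\big)=\operatorname{div}_{\tau}\big(e^{v_\tau}\na^\tau U\big)\,\omega_{\vp_\tau}^d.$$
The outward normal derivative of $U$ on $\partial\mathcal U$ is positive. Integrating over $\mathcal U$ and $\tau\in[0,1]$ gives
$$\int_{\mathcal U}\big(e^{\cM(\vp)}-e^{\cM(\underline\vp)}\big)e^v\omega^d\ge0.$$
By \eqref{path} and \eqref{subsol}, it follows that
$$\int_{\mathcal U\cap\{v\ge v_0\}}v^{-4}e^v\omega^d\le C.$$
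The mean curvature of the level sets of $v$ tends to zero, so their areas are at least $C^{-1}e^{-v/2}$. Hence $\int_Mv^{-4}e^v\omega^d=\infty$. There is therefore $v_1$, independent of $t$, such that $\{v\le v_1\}$ is not contained in $\mathcal U$.

We now know that $U\le C$, that $\Delta U\ge-C$, and that $U\ge-1$ somewhere in $\{v\le v_1\}$. The weak Harnack inequality \cite[Theorem 8.18]{GT}, applied along chains of balls, bounds the $L^1$ norm of $U$ on each compact set.

We finish with B\l ocki's argument \cite{Bl}. Take a coordinate ball $\{|\zeta|\le1\}$ of uniform size centered at a minimum point. Put $\tilde U=U+\delta|\zeta|^2$, where $\delta$ is fixed so that $\delta\,\ddb|\zeta|^2\le\omega/2$. Let $\mathcal C$ be the set of points at which $\tilde U$ has a lower supporting affine function of slope less than $\delta/2$. Every such slope occurs, so the area formula gives
$$\int_{\mathcal C}\det D^2\tilde U\ge C^{-1}.$$
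On $\mathcal C$ we have $|dU|\le C$, so $\omega_\vp^d\le C\omega^d$ by \eqref{path}. We also have $D^2\tilde U\ge0$ and $\ddb\tilde U\le\omega_\vp$ there. Thus
$$\det D^2\tilde U\le C(\det\tilde U_{j\bar k})^2\le C,$$
and $\mathcal C$ has measure at least $C^{-1}$. Since $U\le\min U+\delta$ on $\mathcal C$, the $L^1$ bound gives $\min U\ge-C$. Hence $|\vp|\le C$.

\emph{Step 4: derivatives.} We have $XX\vp=|X|^2_{\omega_\vp}-|X|^2_\omega\ge-C$. The orbits of $X$ are complete and $\vp$ is bounded, so $|X\vp|\le C$. By \eqref{path}, $\omega_\vp^d$ is uniformly comparable to $\omega^d$. In particular $Q:=\tr_\omega\omega_\vp\ge C^{-1}$.

The Aubin-Yau inequality \cite{Yau} gives
$$\Delta_{\omega_\vp}\log Q\ge Q^{-1}\Delta(-tF-X\vp)-C\tr_{\omega_\vp}\omega.$$
Since $X$ is holomorphic and $\na X$ is bounded, $|\Delta(X\vp)-XQ|\le C(Q+1)$. Therefore
$$\cP_\vp\log Q\ge-C_1-C_1\tr_{\omega_\vp}\omega,\qquad\cP_\vp\vp=d-\tr_{\omega_\vp}\omega+X\vp.$$
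The function $\log Q-(C_1+1)\vp$ tends to $\log d$ at infinity. If it attains its maximum, then $\tr_{\omega_\vp}\omega\le C$ at that point, and so $Q\le C$ there. In either case $Q\le C$ on $M$, and $\omega_\vp$ is uniformly comparable to $\omega$.

It follows that $\vp$ is bounded in $C^{1,1/2}$. Thus \eqref{path} is a Monge-Amp\`ere equation with uniformly H\"older right side and bounded Laplacian. The Evans-Krylov estimate in the form of \cite{TWWY} gives a uniform H\"older bound for the second derivatives. The Schauder estimates then bound $\vp$ in every $C^k$.

\emph{Step 5: decay.} We can write \eqref{path} as
$$\Big(\int_0^1\Delta_{\omega_{\tau\vp}}d\tau+X\Big)\vp=-tF.$$
This operator is uniformly elliptic, with coefficients bounded in every $C^k$. By \eqref{barrier} and $|\vp|\le C$, we get $|\vp|\le Cv^{-3}$. The Schauder estimates give $\|\vp\|_{C^k}\le C_kv^{-3}$.

These bounds pass to locally smooth limits, and they imply $\cP_0\vp\in C^2_4$. So the set of $t$ in Step 1 is closed, and it contains $1$.
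\end{proof}

\section{Proofs of Theorems \ref{main} and \ref{C3}}

\begin{proof}[Proof of Theorem \ref{main}]
Given $\alpha\in(0,1)$, use Lemma \ref{range} to choose data for which \eqref{alpha} takes this value. Let $(M,\omega,v)$ and $F$ be given by Proposition \ref{background}. We apply Proposition \ref{solve}, with a constant added to $v$ in the weights, and obtain $\vp$ with
$$\log\frac{\omega_\vp^d}{|\Omega_M|^2}+v_\vp=F+\cM(\vp)=0.$$
Let $g$ be the metric of $\omega_\vp$, and let $f=-v_\vp$. By \eqref{MA}, $(M,g,f)$ is a gradient steady K\"ahler Ricci soliton with $S+|\na f|^2=1$.

The metrics $\omega_\vp$ and $\omega$ differ by at most $C_kv^{-3}$ in every $C^k$, and so do the functions $-f$ and $v$. Hence $g$ is complete and $f\to-\infty$. By Proposition \ref{background}$(i)$, near infinity,
$$C^{-1}v^{-1}\le S=1-|X|_g^2\le Cv^{-1},\qquad|\Ric|=|\na^2f|\le Cv^{-1}.$$
Since $S\to0$ and $f\to-\infty$, \cite[Lemma 2]{Chan} shows that $-f/r\to1$. So $v/r\to1$, and \eqref{linear} follows.

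The curvature tensors of $\omega_\vp$ and $\omega$ differ by at most $Cv^{-3}$. Thus Proposition \ref{background}$(iii)$ holds for $g$. Its upper bound gives $\limsup r^\alpha\mathcal K(r)\le\Lambda$. The curve in that statement meets $\partial B_r(p_0)$ for every large $r$, which gives $\liminf r^\alpha\mathcal K(r)\ge\Lambda$. Therefore
$$\lim_{r\to\infty}r^\alpha\mathcal K(r)=\Lambda=\max_Z|Rm_Z|>0.\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{C3}]
Let $\alpha_0$ be as in Lemma \ref{range}. For $\alpha\in(0,\alpha_0)$ we may choose the data in case (A) with $l=0$, and then $M=\C^3$. Taking the product with a flat torus preserves \eqref{soliton} and the norms of the curvature tensors, and it changes $r$ by a bounded amount. So \eqref{rate} and \eqref{linear} hold on the product as well.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AC} V. Apostolov and C. Cifarelli, \emph{Hamiltonian 2-forms and new explicit Calabi-Yau metrics and gradient steady K\"ahler-Ricci solitons on $\C^n$}, arXiv:2305.15626.

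\bibitem{AJL} V. Apostolov, S. Jubert and A. Lahdili, \emph{Weighted K-stability and coercivity with applications to extremal K\"ahler and Sasaki manifolds}, Geom. Topol. 27 (2023).

\bibitem{BB} R. Berman and B. Berndtsson, \emph{Real Monge-Amp\`ere equations and K\"ahler-Ricci solitons on toric log Fano varieties}, Ann. Fac. Sci. Toulouse Math. 22 (2013).

\bibitem{BM} O. Biquard and H. Macbeth, \emph{Steady K\"ahler-Ricci solitons on crepant resolutions of finite quotients of $\C^n$}, J. London Math. Soc. 109 (2024).

\bibitem{Bl} Z. B\l ocki, \emph{On uniform estimate in Calabi-Yau theorem}, Sci. China Ser. A 48 (2005).

\bibitem{BK} S. Brendle and N. Kapouleas, \emph{Gluing Eguchi-Hanson metrics and a question of Page}, Comm. Pure Appl. Math. 70 (2017).

\bibitem{Cao} H.-D. Cao, \emph{Existence of gradient K\"ahler-Ricci solitons}, in Elliptic and Parabolic Methods in Geometry, A K Peters, 1996.

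\bibitem{CC} H.-D. Cao and X. Cui, \emph{Curvature estimates for four-dimensional gradient steady Ricci solitons}, J. Geom. Anal. 30 (2020).

\bibitem{Chan} P.-Y. Chan, \emph{Curvature estimates for steady Ricci solitons}, Trans. Amer. Math. Soc. 372 (2019); arXiv:1908.10456.

\bibitem{CZ} P.-Y. Chan and B. Zhu, \emph{On a dichotomy of the curvature decay of steady Ricci solitons}, Adv. Math. 404 (2022); arXiv:2108.05477.

\bibitem{CD} R. Conlon and A. Deruelle, \emph{Steady gradient K\"ahler-Ricci solitons on crepant resolutions of Calabi-Yau cones}, Mem. Amer. Math. Soc. (2025).

\bibitem{CR} R. Conlon and F. Rochon, \emph{New examples of complete Calabi-Yau metrics on $\C^n$ for $n\ge3$}, Ann. Sci. \'Ec. Norm. Sup\'er. 54 (2021).

\bibitem{Deng} Y. Deng, \emph{Classification of four-dimensional $\kappa$-noncollapsed steady gradient Ricci solitons with nonnegative sectional curvature}, arXiv:2611.39905.

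\bibitem{DZ} Y. Deng and X. Zhu, \emph{Classification of gradient steady Ricci solitons with linear curvature decay}, Sci. China Math. 63 (2020).

\bibitem{DO} A. Deruelle and T. Ozuch, \emph{Orbifold singularity formation along ancient and immortal Ricci flows}, arXiv:2410.16075.

\bibitem{Don} S. Donaldson, \emph{K\"ahler geometry on toric manifolds, and some other manifolds with large symmetry}, in Handbook of Geometric Analysis No. 1, Int. Press, 2008; arXiv:0803.0985.

\bibitem{Fang} H. Fang, \emph{Symmetry and uniqueness of four-dimensional steady Ricci solitons}, arXiv:2612.01639.

\bibitem{GH} G. Gibbons and S. Hawking, \emph{Gravitational multi-instantons}, Phys. Lett. B 78 (1978).

\bibitem{GT} D. Gilbarg and N. Trudinger, \emph{Elliptic Partial Differential Equations of Second Order}, Springer, 2001.

\bibitem{Ham} R. Hamilton, \emph{The formation of singularities in the Ricci flow}, Surveys in Differential Geometry 2, Int. Press, 1995.

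\bibitem{HHS} D. Han, A. G. Hebbar and N. \v Se\v sum, \emph{Geometry of symmetric 4d steady solitons}, arXiv:2611.40481.

\bibitem{Hit} N. Hitchin, \emph{Polygons and gravitons}, Math. Proc. Cambridge Philos. Soc. 85 (1979).

\bibitem{Joyce} D. Joyce, \emph{Compact Manifolds with Special Holonomy}, Oxford Univ. Press, 2000.

\bibitem{Lai} Y. Lai, \emph{A family of 3D steady gradient solitons that are flying wings}, J. Differential Geom. 126 (2024).

\bibitem{LT} G. La Nave and G. Tian, \emph{Soliton-type metrics and K\"ahler-Ricci flow on symplectic quotients}, J. Reine Angew. Math. 711 (2016).

\bibitem{CLi} C. Li, \emph{Notes on weighted K\"ahler-Ricci solitons and application to Ricci-flat K\"ahler cone metrics}, arXiv:2107.02088.

\bibitem{YLi} Y. Li, \emph{A new complete Calabi-Yau metric on $\C^3$}, Invent. Math. 217 (2019).

\bibitem{MSW} O. Munteanu, C.-J. A. Sung and J. Wang, \emph{Poisson equation on complete manifolds}, Adv. Math. 348 (2019).

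\bibitem{Sch} J. Sch\"afer, \emph{Asymptotically cylindrical steady K\"ahler-Ricci solitons}, arXiv:2103.12629.

\bibitem{Sz} G. Sz\'ekelyhidi, \emph{Degenerations of $\C^n$ and Calabi-Yau metrics}, Duke Math. J. 168 (2019).

\bibitem{TZ} G. Tian and X. Zhu, \emph{Uniqueness of K\"ahler-Ricci solitons}, Acta Math. 184 (2000).

\bibitem{TWWY} V. Tosatti, Y. Wang, B. Weinkove and X. Yang, \emph{$C^{2,\alpha}$ estimates for nonlinear elliptic equations in complex and almost complex geometry}, Calc. Var. Partial Differential Equations 54 (2015).

\bibitem{WZ} X.-J. Wang and X. Zhu, \emph{K\"ahler-Ricci solitons on toric manifolds with positive first Chern class}, Adv. Math. 188 (2004).

\bibitem{Xiao} Y. Xiao, \emph{Scalar curvature estimates for noncollapsed gradient steady Ricci solitons with $O(n-1)$-symmetry}, arXiv:2612.05909.

\bibitem{Yau} S.-T. Yau, \emph{On the Ricci curvature of a compact K\"ahler manifold and the complex Monge-Amp\`ere equation, I}, Comm. Pure Appl. Math. 31 (1978).

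\end{thebibliography}

\end{document}
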